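# A short proof that $L^p\subsetneq JN_p\subsetneq L^{p,\infty}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni, Hytönen, Korte and Yue proved that the John–Nirenberg space $JN_p$ of an interval lies strictly between $L^p$ and $L^{p,\infty}$, is incomparable with the intermediate Lorentz spaces, and has the same monotone functions as $L^p$. We give a short, self-contained proof of the whole theorem. The main point is that the function equal to $(3/2)^{n/p}$ on the gaps of length $3^{-n-1}$ of the middle-thirds Cantor set belongs to $JN_p$. The reason is that each term of the sum defining its norm is dominated by the Cantor measure. The same argument shows that every weak-$L^p$ function on $(0,1)$ has the same decreasing rearrangement as some $JN_p$ function.

## 1. Introduction

Fix $1<p<\infty$ and put $p'=p/(p-1)$. Functions are real-valued and intervals have positive length. For a bounded interval $J$, write
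$$
f_J=\frac1{|J|}\int_J f,\qquad O(f,J)=\frac1{|J|}\int_J|f-f_J|.
$$
Given an interval $I$, the space $JN_p(I)$ consists of the functions $f$, integrable on bounded subintervals of $I$, for which
$$
\|f\|_{JN_p(I)}^p:=\sup_{\mathcal J}\sum_{J\in\mathcal J}|J|\,O(f,J)^p<\infty .
$$
Here $\mathcal J$ runs over the families of pairwise disjoint bounded open subintervals of $I$.

Let $f^*$ denote the decreasing rearrangement of $|f|$. Recall that $f\in L^{p,q}$ means that $t\,|\{|f|>t\}|^{1/p}$, or equivalently $t^{1/p}f^*(t)$, belongs to $L^q((0,\infty),dt/t)$. In particular $L^{p,p}=L^p$.

We prove the following result.

**Theorem** (Dafni–Hytönen–Korte–Yue [4, Theorem 1.1]). *Let $1<p<\infty$ and let $I\subset\mathbb R$ be an interval. Then*
$$
L^p(I)\subsetneq JN_p(I)\subsetneq L^{p,\infty}(I),
$$
*and $JN_p(I)$ is incomparable with $L^{p,q}(I)$ for every $q\in(p,\infty)$. However, $L^p(I)$ and $JN_p(I)$ contain the same monotone functions.*

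If $I$ is unbounded, the statement is understood modulo additive constants, as in [4, Remark 2.4]. We cover this case too. The duality theorem of [4] is a separate result and is not discussed here.

### Previous proofs

The inclusion $JN_p\subset L^{p,\infty}$ is due to John and Nirenberg [5], and its strictness to Aalto, Berkovits, Kansanen and Yue [1]. Milman [6] gave another proof of the inclusion, and Takala [7] extended it to the whole space. The two substantial steps in [4] are the following.

* **A function in $JN_p\setminus L^p$.** It is built from separated towers with widths $2^{-(i+1/2)^2}$, distances $2^{-(i+1)^2}$ and heights $2^{i^2/p}$. The verification takes seven lemmas. Test intervals are classified as short, medium or long. The three classes are summed separately, the last by a Carleson packing argument.
* **Monotone functions.** The proof constructs intervals recursively from level sets. It distinguishes two kinds of indices and treats the terminal interval separately.

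The later examples of Takala [7] and of Dafni, Gibara and Takala [3] are modifications of the same towers, and both papers quote [4] for monotone functions. I know of no simpler proof of either step in the literature.

### What is new

1. We replace the towers by an exactly self-similar function $u$ and prove one inequality, valid for every bounded interval:
$$|J|\,O(u,J)^p\le C_p\,\mu(J),$$
where $\mu$ is the Cantor measure. Summing over disjoint intervals is then immediate. There are no parameter sequences to tune, no classification by length, and no packing argument (Section 2).
2. We treat monotone functions using one fixed sequence of intervals, independent of the function, and Minkowski's inequality (Section 3).
3. As a by-product, we show that $JN_p(0,1)$ and $L^{p,\infty}(0,1)$ have the same decreasing rearrangements (Section 6). I have not found this statement in the literature.

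The binary tree of pieces, and the idea of locating an interval by the largest piece it meets, come from [4]. Geometrically growing heights appear in the example for *dyadic* $JN_p$ in [4, Proposition 3.1]. Filling in the zeros between the towers appears in [3, Example 3.10].

To keep the paper self-contained, Section 4 proves the classical weak-type inclusion. It uses the covering argument of Bennett, DeVore and Sharpley [2], applied to $JN_p$ in [6], and no novelty is claimed for it.

We use the elementary inequality
$$
O(f,J)\le\frac2{|J|}\int_J|f-c|\qquad(c\in\mathbb R),\tag{1}
$$
which holds because $|f_J-c|\le |J|^{-1}\int_J|f-c|$.

## 2. The example

Let $C_0=[0,1]\supset C_1\supset\cdots$ be the stages of the middle-thirds construction. The set $C_n$ consists of $2^n$ closed intervals of length $3^{-n}$, which we call the *Cantor intervals of generation $n$*. The Cantor measure $\mu$ is the probability measure that gives each of them mass $2^{-n}$. Put
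$$
\lambda=(3/2)^{1/p},\qquad u=\sum_{n\ge0}\lambda^n\,\mathbf 1_{C_n\setminus C_{n+1}} .
$$

**Proposition 1.** *We have $u\in JN_p(\mathbb R)$, but $u\notin L^{p,q}(0,1)$ for every $q<\infty$.*

*Proof.* If $n\ge0$ and $\lambda^n\le t<\lambda^{n+1}$, then
$$t^p\,|\{u>t\}|=t^p(2/3)^{n+1}\ge 2/3 .$$
This bound therefore holds for all $t\ge1$, which proves the second assertion.

Since $\lambda<3/2$, the integral $A:=\int u=\frac13\sum_{n\ge0}(2\lambda/3)^n$ is finite. For a bounded interval $J$ put
$$w(J)=|J|^{1/p'}\mu(J)^{1/p}.$$
This quantity increases with $J$. On a Cantor interval $K$ of generation $n$, the function $u$ is $\lambda^n$ times a rescaled copy of $u|_{[0,1]}$. Hence
$$\int_K u=A(\lambda/3)^n=A\,w(K).$$

Next, let $T$ be a subinterval of a Cantor interval $K$ that contains an endpoint $e$ of $K$. Let $L$ be the smallest Cantor interval that has $e$ as an endpoint and contains $T$. The closed third $L'$ of $L$ at $e$ does not contain $T$, so it is contained in $T$. Therefore
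$$
\int_T u\le\int_L u=A\,w(L)\le 3A\,w(L')\le 3A\,w(T).\tag{2}
$$

Finally, let $J$ be any bounded open interval, and let $n\ge0$ be the least integer with $J\not\subset C_n$. Put $c=0$ if $n=0$, and $c=\lambda^{n-1}$ otherwise. Then
$$
u=c\ \text{ on }J\setminus C_n,\qquad 0\le c\le u\ \text{ a.e. on }J.\tag{3}
$$
The interval $J$ meets at most two Cantor intervals $K$ of generation $n$, because for $n\ge1$ it lies in a single one of generation $n-1$. It is contained in no such $K$, so each nonempty $J\cap K$ is an interval containing an endpoint of $K$. By (3) and (2),
$$
\int_J|u-c|\le\int_{J\cap C_n}u\le 6A\,w(J).\tag{4}
$$
By (1), this gives
$$
|J|\,O(u,J)^p\le(12A)^p\,\mu(J).\tag{5}
$$
Summing over disjoint intervals yields $\|u\|_{JN_p(\mathbb R)}\le12A$. ∎

## 3. Monotone functions

**Proposition 2.** *Let $I$ be bounded, let $f\in JN_p(I)$ be monotone, and let $m$ be its value at the midpoint of $I$. Then*
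$$\|f-m\|_{L^p(I)}\le \frac{21}{1-2^{-1/p}}\,\|f\|_{JN_p(I)} .$$

*Proof.* Both sides scale in the same way. We may therefore assume that $I=(0,1)$, that $m=0$, and that $f$ is nonincreasing. Let $N=\|f\|_{JN_p(I)}$. For $k\ge1$ put
$$a_k=f(2^{-k}),\qquad J_k=(2^{-k-2},2^{-k+1}),$$
so that $0=a_1\le a_2\le\cdots$.

For $2^{-k-2}<x<2^{-k-1}$, monotonicity gives
$$
a_{k+1}-a_k\le f(x)-f(x+2^{-k})\le|f(x)-f_{J_k}|+|f(x+2^{-k})-f_{J_k}| .
$$
The points $x$ and $x+2^{-k}$ range over disjoint subintervals of $J_k$, each of length $|J_k|/7$. Integrating in $x$ gives $a_{k+1}-a_k\le7\,O(f,J_k)$.

The intervals $J_k$ form three disjoint families according to $k \bmod 3$, and $2^{-k}\le|J_k|$. Hence
$$
\sum_{k\ge1}2^{-k}(a_{k+1}-a_k)^p\le3\cdot7^pN^p\le(21N)^p .
$$
Let $S_n=\big(\sum_{k=1}^n2^{-k}a_{k+1}^p\big)^{1/p}$. By Minkowski's inequality and $a_1=0$,
$$
S_n\le\Big(\sum_{k=1}^n2^{-k}a_k^p\Big)^{1/p}+21N\le2^{-1/p}S_n+21N .
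$$
(This is the usual proof of a discrete Hardy inequality.) So $S_n\le B:=21N/(1-2^{-1/p})$ for all $n$.

Since $0\le f\le a_{k+1}$ on $(2^{-k-1},2^{-k})$, we obtain $\int_0^{1/2}|f|^p\le B^p/2$. The same argument applied to $-f(1-x)$ gives $\int_{1/2}^1|f|^p\le B^p/2$. ∎

## 4. The weak-type inclusion

**Proposition 3** (John–Nirenberg). *Let $I$ be bounded, let $f\in JN_p(I)$, and let $m$ be a median of $f$ on $I$. Then for all $t>0$,*
$$t^p\,|\{|f-m|>t\}|\le2\big(2^{p+2}\|f\|_{JN_p(I)}\big)^p .$$

*Proof.* Assume $m=0$ and let $N=\|f\|_{JN_p(I)}$. Fix $t>0$ and put $E=\{f>t\}$, so that $|E|\le|I|/2$.

Let $\mathcal J$ be the family of maximal dyadic subintervals $J$ of $I$ with $|J\cap E|>|J|/4$. These intervals are disjoint and have total length at most $4|E|$. They cover almost all of $E$, by Lebesgue's density theorem. Each of them satisfies $|J\cap E|\le|J|/2$. For $J=I$ this was noted above, and otherwise it holds because the parent of $J$ fails the selection condition.

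Thus $|J\cap E|\le|J\setminus E|$. On $J\setminus E$ we have $f\le t$, and hence $(f_J-t)_+\le|f-f_J|$. It follows that
$$
\int_{J\cap E}(f-t)\le\int_{J\cap E}|f-f_J|+|J\setminus E|\,(f_J-t)_+\le|J|\,O(f,J).
$$
Summing over $\mathcal J$ and using Hölder's inequality, we get
$$
t\,|\{f>2t\}|\le\int_E(f-t)\le N\,(4|E|)^{1/p'} .
$$
In terms of $\varphi(t)=t^p|\{f>t\}|$, this gives $\varphi(2t)\le2^{p+2}N\varphi(t)^{1/p'}$.

For each $R>0$, the number $M=\sup_{0<t\le R}\varphi(t)$ is finite and satisfies $M\le2^{p+2}NM^{1/p'}$. Hence $M\le(2^{p+2}N)^p$. Let $R\to\infty$, and apply the same argument to $-f$. ∎

## 5. Proof of the Theorem

**Inclusions and monotone functions.** By (1) with $c=0$ and Hölder's inequality, $|J|\,O(f,J)^p\le2^p\int_J|f|^p$. So $L^p(I)\subset JN_p(I)$. For bounded $I$, Proposition 3 gives $JN_p(I)\subset L^{p,\infty}(I)$, and Proposition 2 shows that the monotone members of $JN_p(I)$ lie in $L^p(I)$.

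Suppose that $I$ is unbounded and $f\in JN_p(I)$. Exhaust $I$ by bounded intervals $I_1\subset I_2\subset\cdots$. Let $m_j$ be a median of $f$ on $I_j$, taken to be the midpoint value if $f$ is monotone. By Proposition 3 there is a $t_0$ such that, for every $j$, we have $|f-m_j|\le t_0$ on more than half of $I_1$. Hence $|m_j-m_1|\le2t_0$, and a subsequence of $(m_j)$ converges to some $m$.

Along this subsequence, apply Fatou's lemma to the indicators of $I_j\cap\{|f-m_j|>t\}$ and, if $f$ is monotone, to $\mathbf 1_{I_j}|f-m_j|^p$. This shows that the estimates of Propositions 3 and 2 hold for $f-m$ on $I$.

**Strictness and incomparability.** After an affine change of variable, we may assume $(0,1)\subset I$. By Proposition 1, $u$ belongs to $JN_p(I)$ but to no $L^{p,q}(I)$ with $q<\infty$. In particular $u\notin L^p(I)$.

In the other direction, let
$$v(x)=\big(x\log(e/x)\big)^{-1/p}\ \text{ on }(0,1),\qquad v=0\ \text{ elsewhere}.$$
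This function is decreasing on $(0,1)$, so $t^{1/p}v^*(t)=(\log(e/t))^{-1/p}$ for $0<t<1$. Hence $v\in L^{p,q}(I)$ for all $p<q\le\infty$, while $v\notin L^p(0,1)$. By Proposition 2, $v\notin JN_p(0,1)$, and so $v\notin JN_p(I)$.

Both non-memberships were established on $(0,1)$, so they are unaffected by adding constants. This completes the proof. ∎

## 6. By-products

Nothing in this section is needed for the Theorem.

**Higher dimensions.** Let $U(x)=u(x_1)$ on $(0,1)^d$. For a subcube $Q=J\times Q'$, inequality (5) gives
$$|Q|\,O(U,Q)^p\le(12A)^p\mu(J)\,|Q'|.$$
The right side is a fixed finite product measure evaluated at $Q$. So $U\in JN_p((0,1)^d)\setminus L^p$, which recovers the example of [4, Section 4].

**Lower oscillation.** By (3), $c\le\operatorname{ess\,inf}_J u$. So (4) gives
$$|J|\,\big(u_J-\operatorname{ess\,inf}_Ju\big)^p\le(6A)^p\mu(J).$$
Thus $u$ lies in the smaller class $LJN_p$ of [3], which is defined by the sums of these quantities over disjoint intervals. This recovers the fact that $LJN_p\not\subset L^p$ [3, Example 3.10].

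**Rearrangements.** The next result shows that no condition on the size of level sets can improve the inclusion $JN_p(0,1)\subset L^{p,\infty}(0,1)$.

**Corollary.** *For every $g\in L^{p,\infty}(0,1)$ there is an $h\in JN_p(0,1)$ with $h^*=g^*$.*

*Proof.* Normalize so that $g^*(s)\le s^{-1/p}$. The set $C_n\setminus C_{n+1}$ consists of $2^n$ gaps of length $3^{-n-1}$. Cut the interval $\big((2/3)^{n+1},(2/3)^n\big)$ into $2^n$ intervals of this length, and translate the corresponding pieces of $g^*$ onto these gaps. Doing this for all $n\ge0$, and putting $h=0$ elsewhere, defines a function with
$$h^*=g^*,\qquad 0\le h\le\lambda u .$$

Let $h_0=\inf_Gh$ on each gap $G$, and $h_0=0$ elsewhere. Take $J$, $n$ and $c$ as in (3). The set $J\setminus C_n$ lies in a single gap or outside $[0,1]$. So $h_0$ equals a constant $c'\in[0,\lambda c]$ there, and $|h_0-c'|\le\lambda u$ a.e. on $J$. As in (4),
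$$\int_J|h_0-c'|\le\lambda\int_{J\cap C_n}u\le6\lambda A\,w(J).$$
Hence $h_0\in JN_p(\mathbb R)$.

Since $g^*$ is monotone, the numbers $\sup_Gh-\inf_Gh$, taken over the gaps $G\subset C_n\setminus C_{n+1}$, add up to at most $\lambda^{n+1}$. Therefore
$$
\int|h-h_0|^p\le\sum_{n\ge0}3^{-n-1}\lambda^{(n+1)p}=\sum_{n\ge0}2^{-n-1}=1 .
$$
So $h-h_0\in L^p\subset JN_p$, and $h\in JN_p(0,1)$. ∎
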